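\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\vep}{\varepsilon}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\title{A short proof that regular digraphs have long rainbow paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Graham's rearrangement problem asks when a subset of a group can be ordered so that no partial product is repeated. Wilson solved it asymptotically by proving that every properly edge-colored $d$-regular digraph has a rainbow path of length $d-o(d)$. We give a short proof of Wilson's theorem whose only outside ingredient is Azuma's inequality. The proof also gives a polynomial saving in the error term, lets the path start at any vertex, and applies to digraphs of minimum out-degree $d$ whose in-degrees may be exponential in $d$.
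\end{abstract}

\section{Introduction}

A subset $S$ of a finite group $\Gamma$ is \emph{rearrangeable} if its elements can be listed as $s_1,\dots,s_k$ so that no two of the products $s_1,\ s_1s_2,\ \dots,\ s_1\cdots s_k$ are equal. Gordon \cite{Go} studied the case $S=\Gamma$ in 1961. Ten years later Graham \cite{Gr} conjectured that all sets of nonzero residues modulo a prime are rearrangeable. For large primes this is now known, by work of Bedert and Kravitz \cite{BK}, of Bedert, Buci\'c, Kravitz, Montgomery and M\"uyesser \cite{BBKMM}, and of Pham and Sauermann \cite{PS}. In general groups, Buci\'c, Frederickson, M\"uyesser, Pokrovskiy and Yepremyan \cite{BFMPY} proved several cases of the following asymptotic statement, and Wilson \cite{Wi} proved all of it.

\begin{theorem}[Wilson]\label{group}
Every subset $S$ of a finite group has a rearrangeable subset of size $|S|-o(|S|)$.
\end{theorem}

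Kuang and Wang \cite{KW} have since shown that every sufficiently large set of nonidentity elements is itself rearrangeable, by a long argument that relies on the group structure. Wilson's route uses no algebra. If $1\notin S$, the Cayley digraph $\Cay(\Gamma,S)$ has an edge $(g,gs)$ of color $s$ for all $g\in\Gamma$ and $s\in S$. It is $|S|$-regular and properly colored, and the colors of any rainbow path in it form a rearrangeable set.

\medskip

Long rainbow paths have a history of their own. Alon, Pokrovskiy and Sudakov \cite{APS} found one of length $n-o(n)$ in every properly colored $K_n$, and Benzing, Pokrovskiy and Sudakov \cite{BPS} did the same for complete digraphs. Andersen's conjecture, that $K_n$ has one of length $n-2$, was recently proved for large $n$ by Bowtell, Montgomery, M\"uyesser and Pokrovskiy \cite{BMMP}. Motivated by a question of Schrijver, the authors of \cite{BFMPY} obtained length $d-o(d)$ in $d$-regular graphs, and in $d$-regular digraphs with $O(d)$ vertices. The main theorem of \cite{Wi} removes the last restriction, and so implies Theorem \ref{group}.

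\begin{theorem}[Wilson]\label{wilson}
Every properly edge-colored $d$-regular digraph has a rainbow path of length $d-o(d)$.
\end{theorem}

As far as we know, the proof in \cite{Wi} is the only one so far. It analyzes the tree of all rainbow paths from a vertex to reach a subgraph on $O(d)$ vertices. Following \cite{BFMPY}, it then passes to a robust expander, sets aside a random reservoir, builds a path forest by switchings, and links the paths together. We replace the first step by a potential function argument and the other four by one random walk. This proves the following stronger statement.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ with the following property. Let $0<\vep<1$, let $d\ge2$ be an integer, and let $G$ be a properly edge-colored digraph with minimum out-degree at least $d$ and maximum in-degree at most $\Delta$, where
\[
\log\Delta\le c\,\vep^{16}d .
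\]
Then every vertex of $G$ is the start of a rainbow path of length at least $(1-\vep)d$.
\end{theorem}

Taking $\Delta=d$ and $\vep=(\log d/(cd))^{1/16}$ gives Theorem \ref{wilson} with error term $O(d^{15/16}(\log d)^{1/16})$, for any number of colors.

\section{Notation and Terminology}

Digraphs are finite and have no loops or parallel edges, though $(x,y)$ and $(y,x)$ may both be edges. The edge $(x,y)$ has \emph{tail} $x$ and \emph{head} $y$. We write $N^+(x)$ and $N^-(x)$ for the out- and in-neighborhoods of $x$, and $\delta^+$ and $\Delta^-$ for minimum out-degree and maximum in-degree. A digraph is \emph{$d$-regular} if all in- and out-degrees equal $d$.

An edge-coloring is \emph{proper} if any two edges with the same tail, and any two with the same head, have different colors. The color of $e$ is $C(e)$, and $C(H)$ is the set of colors on a subgraph $H$. Paths are directed, and are \emph{rainbow} if no color is repeated. A path $P$ has $|P|$ edges and last vertex $\End(P)$. If $Q$ starts at $\End(P)$, then $PQ$ is their concatenation. Constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

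For a random process, $\E_t$ and $\PP_t$ denote expectation and probability conditioned on the first $t$ steps. We use Azuma's inequality \cite[Chapter 7]{AS} in the following form. If each $\xi_t$ is determined by the first $t+1$ steps and $|\xi_t|\le b$, then for $a>0$,
\begin{equation}\label{azuma}
\PP\Big(\Big|\sum_{t=0}^{\ell-1}(\xi_t-\E_t\xi_t)\Big|\ge a\Big)\le 2\exp\Big(-\frac{a^2}{8b^2\ell}\Big).
\end{equation}

\section{Proof Overview}

Theorem \ref{main} follows from two lemmas. The first finds a rainbow path that ends in a small subgraph whose minimum out-degree is nearly the length still required.

\begin{lemma}\label{reduce}
Let $0<\gamma\le1/10$ and $L=\lceil\gamma^{-3}\rceil$. Let $G$ be a properly edge-colored digraph with all out-degrees equal to $d\ge2$ and with $\Delta^-(G)\le\Delta$, where $L\log_2(2\Delta/\gamma)\le\gamma d$. For every vertex $v$ there are a rainbow path $P$ starting at $v$ and a subgraph $G'$ of $G$ such that
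\begin{enumerate}
\item[\textbf{A1}] $V(G')\cap V(P)=\{\End(P)\}$ and $C(G')\cap C(P)=\emptyset$;
\item[\textbf{A2}] $|V(G')|\le d^{L+1}$;
\item[\textbf{A3}] $\delta^+(G')\ge(1-9\gamma)d-|P|$.
\end{enumerate}
\end{lemma}

The plan of reducing to such a subgraph is Wilson's \cite[Theorem 3]{Wi}. He needs $G'$ to have $O(d)$ vertices. We can accept the trivial bound on the size of a ball, because the second lemma tolerates exponentially many vertices.

\begin{lemma}\label{small}
There is an absolute constant $c_1>0$ with the following property. Let $0<\vep<1$, let $d$ be a positive integer, and let $G$ be a properly edge-colored digraph on $n$ vertices with $\delta^+(G)\ge d$ and $\log n\le c_1\vep^{12}d$. Then every vertex of $G$ is the start of a rainbow path of length at least $(1-\vep)d$.
\end{lemma}

For Lemma \ref{reduce} we grow a path that meets each out-neighborhood in few vertices. We measure this by an exponential potential, a standard device that goes back to Erd\H os and Selfridge \cite{ES}. If no suitable $G'$ lies near the end of the path, the nearby vertices can be ordered so that each has many forward edges. Moving forward, we can then skip almost all vertices that would raise the potential by much.

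For Lemma \ref{small} we take a random walk that never repeats a vertex or color. After each step, the weight of each surviving vertex or color is divided by the probability that it had of surviving. The weighted walk then imitates the simple random walk, which uses a given vertex or color with probability at most $1/d$ per step. So weights should stay below about $(1-t/d)^{-1}$ at time $t$, and the walk should last for almost $d$ steps. Reweighting of this kind appears in Johansson's coloring argument (see \cite[Chapter 13]{MR}). Our update rule, and the use of martingales to bound the reciprocals of the weights, are closest to the online matching algorithm of Blikstad, Svensson, Vintan and Wajc \cite{BSVW}.

\section{Finding a Small Subgraph}

\begin{proof}[Proof of Lemma \ref{reduce}]
The hypothesis implies $L\le\gamma d$. For a path $P$, put $m_P(x)=|N^+(x)\cap V(P)|$ and
\[
\Phi(P)=\frac{\Delta}{\gamma}+\sum_{x\in V(G)}\big(2^{m_P(x)/L}-1\big).
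\]
Call a rainbow path $P$ starting at $v$ \emph{thin} if $\Phi(P)\le(2\Delta/\gamma)\,2^{5\gamma|P|/L}$. The path consisting of $v$ alone is thin. Let $P$ be a longest thin path, and write $z=\End(P)$ and $m=m_P$. We may assume $|P|<d$, as otherwise we can take $G'$ to be the single vertex $z$. Since $2^{m(x)/L}\le\Phi(P)$, every vertex $x$ satisfies
\[
m(x)\le L\log_2(2\Delta/\gamma)+5\gamma|P|\le6\gamma d .
\]

Obtain $H$ from $G$ by deleting every edge whose head is in $V(P)$ or whose color is in $C(P)$. With $k=(1-8\gamma)d-|P|$, we have $\delta^+(H)\ge k+2\gamma d$. If $Q$ is a rainbow path in $H$ starting at $z$, then $PQ$ is a rainbow path in $G$. Let $B$ be the set of last vertices of such paths $Q$ with $|Q|\le L$. Then $|B|\le d^{L+1}$ and $B\cap V(P)=\{z\}$.

\begin{claim}\label{core}
Some nonempty $U\subseteq B$ has $\delta^+(H[U])\ge k$.
\end{claim}

The lemma follows from this claim. Indeed, let $Q$ be a shortest rainbow path in $H$ from $z$ to $U$. It meets $U$ only in its last vertex, and $|Q|\le L\le\gamma d$. Delete from $H[U]$ the edges with colors in $C(Q)$, and call the result $G'$. Then $PQ$ and $G'$ satisfy \textbf{A1}--\textbf{A3}.

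\medskip

\noindent\textit{Proof of Claim \ref{core}.}
Suppose there is no such $U$. Then we can remove the vertices of $B$ one at a time, each having fewer than $k$ out-neighbors in $H$ among those that remain. Order $V(G)$ by listing $B$ in the reverse order of removal, followed by all other vertices. In $H$, each vertex of $B$ has at least $2\gamma d$ out-neighbors later than itself.

Define the cost of a vertex $y$, and the set of expensive vertices, by
\[
f(y)=\sum_{x\in N_G^-(y)}\big(2^{m(x)/L}-1\big),\qquad Z=\{y: f(y)>\gamma\Phi(P)\}.
\]
We have $f(y)\le\Phi(P)$ for all $y$. Also $\sum_y f(y)\le d\,\Phi(P)$, since all out-degrees equal $d$. Hence $|Z|\le d/\gamma$.

We build a rainbow path $Q=(y_0,\dots,y_L)$ in $H$ that starts at $y_0=z$ and increases in our order. Given $y_0,\dots,y_i$ with $i<L$, we have $y_i\in B$. So at least $2\gamma d-L\ge\gamma d$ later vertices can be reached from $y_i$ by an edge of $H$ whose color is not yet on $Q$. If one of them lies outside $Z$, take it as $y_{i+1}$. Otherwise take the latest of them. In the second case the interval $(y_i,y_{i+1}]$ of the order contains at least $\gamma d$ vertices of $Z$. These intervals are disjoint, so the second case occurs at most $|Z|/(\gamma d)\le\gamma^{-2}\le\gamma L$ times. Therefore
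\[
\sum_{i=1}^L f(y_i)\le\gamma L\cdot\Phi(P)+L\cdot\gamma\Phi(P)=2\gamma L\,\Phi(P).
\]

Let $q(x)=|N_G^+(x)\cap\{y_1,\dots,y_L\}|$. As $2^s-1\le s$ for $0\le s\le1$,
\begin{align*}
\Phi(PQ)-\Phi(P)&=\sum_x2^{m(x)/L}\big(2^{q(x)/L}-1\big)\le\frac1L\sum_x2^{m(x)/L}q(x)\\
&=\frac1L\sum_{i=1}^L\big(f(y_i)+|N_G^-(y_i)|\big)\le2\gamma\Phi(P)+\Delta\le3\gamma\Phi(P).
\end{align*}
Since $1+3\gamma\le2^{5\gamma}$, the path $PQ$ is thin. This contradicts the choice of $P$, and proves the claim and the lemma.
\end{proof}

\section{The Small Case}

We now prove Lemma \ref{small}. Delete edges so that every out-degree equals $d$, and put
\[
K=2/\vep,\qquad \eta=\vep/10,\qquad p=2K^2/d,\qquad \ell=\lceil(1-\vep)d\rceil\le d .
\]
Since $n\ge2$, choosing $c_1$ small makes $\vep^{12}d$ larger than any given absolute constant. In particular, we may assume that $p\le\eta/2$ and $\eta d\ge4$.

\paragraph{Resources.}
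A \emph{resource} is a vertex or a color of $G$. There are at most $n+nd\le n^2$ resources. The edge $e=(x,y)$ \emph{uses} the pair $R_e=\{y,C(e)\}$. Because the coloring is proper,
\begin{enumerate}
\item[\textbf{B1}] the pairs used by the out-edges of a vertex are disjoint;
\item[\textbf{B2}] distinct edges use distinct pairs.
\end{enumerate}
If some out-edge of $x$ uses the resource $r$, let $r_x$ be the other resource used by that edge. Otherwise $r_x$ is undefined, and we take its weight below to be $0$. For each vertex $x$ and resource $r$, define two families, indexed by out-edges $e=(x,y)$ of $x$:
\[
\F_x=\{R_e\},\qquad
\F_{x,r}=\{R_e\cup\{r_y\}: r_y\text{ is defined and }r_y\notin R_e\}.
\]
Each family has at most $d$ members, each of size at most $3$. A resource belongs to at most two members of a family: it lies in at most one $R_e$ by \textbf{B1}, and it equals $r_y$ for at most one $y$ by \textbf{B2}.

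\paragraph{The walk.}
At time $t$ we have a path $(x_0,\dots,x_t)$ and a weight $w_t(r)\ge0$ on each resource. Initially $x_0$ is the prescribed vertex, $w_0(x_0)=0$, and all other weights are $1$. For a set $A$ of resources and a family $\F$, write
\[
w_t(A)=\prod_{r\in A}w_t(r),\qquad W_t(\F)=\sum_{A\in\F}w_t(A).
\]
Call the time $t$ \emph{good} if, for all vertices $x$ and resources $r$,
\begin{enumerate}
\item[\textbf{C1}] $W_t(\F_x)\ge(1-\eta)d$ and $W_t(\F_{x,r})\le(1+\eta)d$;
\item[\textbf{C2}] $w_t(r)\le K$.
\end{enumerate}
The walk stops if $t$ is not good or $t=\ell$. Otherwise, put $D_t=W_t(\F_{x_t})$ and choose a random out-edge $e_t=(x_t,x_{t+1})$ of $x_t$, taking $e$ with probability $w_t(R_e)/D_t$. By \textbf{B1}, the probability that $e_t$ uses $r$ is
\[
p_t(r)=\frac{w_t(r)\,w_t(r_{x_t})}{D_t}\le p .
\]
Then set
\[
w_{t+1}(r)=\begin{cases}0&\text{if }r\in R_{e_t},\\ w_t(r)/(1-p_t(r))&\text{otherwise.}\end{cases}
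\]
A weight that is zero stays zero, so the walk is a rainbow path. Let $T$ be the time at which it stops. It suffices to show that $T$ is good with positive probability, since then $T=\ell$. When applying \eqref{azuma} we always set $\xi_t=0$ for $t\ge T$.

\begin{claim}\label{sums}
Let $\F$ be one of the families $\F_x$ or $\F_{x,r}$. With probability at least $1-2e^{-\Omega(\vep^{12}d)}$, we have $|W_T(\F)-W_0(\F)|\le3\eta d/4$.
\end{claim}

\begin{proof}
For $t<T$, let $\xi_t=W_{t+1}(\F)-W_t(\F)$. Every $A\in\F$ has $w_t(A)\le K^3$. At most four members of $\F$ meet $R_{e_t}$, and the weight of any other member is multiplied by $1+O(p)$. Thus $|\xi_t|=O(K^3+dK^3p)=O(K^5)$.

To bound the drift, fix $A\in\F$. For $t<T$,
\[
\E_t\,w_{t+1}(A)=w_t(A)\cdot\frac{\PP_t(A\cap R_{e_t}=\emptyset)}{\prod_{s\in A}(1-p_t(s))}.
\]
The fraction is always $1+O(p)$. If no out-edge $e$ of $x_t$ has $R_e\subseteq A$, then the events $\{s\in R_{e_t}\}$ for $s\in A$ are disjoint. In that case the numerator is $1-\sum_{s\in A}p_t(s)$, and the fraction is $1+O(p^2)$. By \textbf{B2}, at most three edges of $G$ have $R_e\subseteq A$. The vertices $x_t$ are distinct, so the better estimate holds for all but at most three values of $t$. Summing over $t$ and $A$ gives
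\[
\sum_{t<T}|\E_t\xi_t|=O\big(dK^3(dp^2+p)\big)=O(K^7)\le\eta d/4 .
\]
Now apply \eqref{azuma} with $a=\eta d/2$ and $b=O(K^5)$, noting that $\eta^2/K^{10}=\Omega(\vep^{12})$.
\end{proof}

\begin{claim}\label{weights}
Let $r$ be a resource. With probability at least $1-2e^{-\Omega(\vep^{12}d)}$, we have $w_T(r)\le K$.
\end{claim}

\begin{proof}
Let $Y_t=w_t(r_{x_t})$ for $t\le T$. Suppose $t<T$ and $e_t=(x_t,y)$. If $r_y$ is undefined or lies in $R_{e_t}$, then $Y_{t+1}=0$. Otherwise $Y_{t+1}\le w_t(r_y)/(1-p)\le2K$. Averaging over $e_t$ and using \textbf{C1}, we get
\[
\E_tY_{t+1}\le\frac{W_t(\F_{x_t,r})}{(1-p)D_t}\le\frac{1+\eta}{(1-\eta/2)(1-\eta)}\le1+3\eta .
\]
Apply \eqref{azuma} with $\xi_t=Y_{t+1}$, $a=\eta d/2$ and $b=2K$. Since $Y_0\le1$ and $T\le\ell$, with the stated probability we have
\[
\sum_{t<T}Y_t\le1+(1+3\eta)\ell+\eta d/2\le(1-\vep+4\eta)d=(1-6\eta)d .
\]
Assume that this holds and that $w_T(r)>0$. Then $w_0(r)=1$, and for every $t<T$,
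\[
\frac1{w_{t+1}(r)}=\frac{1-p_t(r)}{w_t(r)}=\frac1{w_t(r)}-\frac{Y_t}{D_t}.
\]
As $D_t\ge(1-\eta)d$, it follows that
\[
\frac1{w_T(r)}\ge1-\frac{1-6\eta}{1-\eta}\ge5\eta=\frac1K. \qedhere
\]
\end{proof}

We have $W_0(\F_x)\ge d-1\ge d-\eta d/4$ and $W_0(\F_{x,r})\le d$. So if the conclusions of Claims \ref{sums} and \ref{weights} hold for all families and resources, then \textbf{C1} and \textbf{C2} hold at time $T$. There are at most $3n^3$ families and resources in total. The probability that $T$ is not good is therefore at most $6n^3e^{-\Omega(\vep^{12}d)}$, which is less than $1$ when $c_1$ is small enough. This proves Lemma \ref{small}. \qed

\section{Proof of Theorem \ref{main}}

Delete edges so that every out-degree equals $d$. Counting edges shows that $\Delta\ge d$. Put $\gamma=\vep/10$ and $L=\lceil\gamma^{-3}\rceil$, so that $L+1\le2\gamma^{-3}$. If $c$ is small enough, the hypothesis $\log\Delta\le c\vep^{16}d$ gives $1/\gamma\le d\le\Delta$, and also
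\[
L\log_2(2\Delta/\gamma)\le\gamma d,\qquad (L+1)\log d\le c_1\gamma^{13}d .
\]
Apply Lemma \ref{reduce} at the prescribed vertex to obtain $P$ and $G'$, and let $d'=\lceil(1-9\gamma)d-|P|\rceil\le d$. If $d'<\gamma d$, then $|P|\ge(1-10\gamma)d=(1-\vep)d$ and we are done.

Otherwise, \textbf{A2} and \textbf{A3} give $\log|V(G')|\le c_1\gamma^{12}d'$ and $\delta^+(G')\ge d'$. Lemma \ref{small}, with $\gamma$ and $d'$ in place of $\vep$ and $d$, gives a rainbow path $Q$ in $G'$ that starts at $\End(P)$ and has $|Q|\ge(1-\gamma)d'\ge d'-\gamma d$. By \textbf{A1}, $PQ$ is a rainbow path. Its length is at least
\[
|P|+d'-\gamma d\ge(1-10\gamma)d=(1-\vep)d .
\]
This proves Theorem \ref{main}, and with it Theorem \ref{wilson}. Theorem \ref{group} follows by applying Theorem \ref{wilson} to $\Cay(\Gamma,S\setminus\{1\})$. \qed

\section{Concluding Remarks}

Wilson \cite{Wi} notes that his method extends to digraphs with $\delta^+\ge d$ and $\Delta^-=O(d)$, and asks whether the in-degree condition can be dropped. For fixed $\vep$, Theorem \ref{main} relaxes it to $\Delta^-\le e^{c\vep^{16}d}$. With a prescribed starting vertex, little more is possible. The example in the concluding remarks of \cite{Wi} has minimum out-degree $d$ and at most $e^{d\log d}$ vertices, yet every rainbow path from its root has length at most $d/2$. We do not know whether minimum out-degree $d$ alone forces a rainbow path of length $d-o(d)$ when the start may be chosen freely.

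We have made no attempt to optimize the exponent $16$. The question from \cite{BFMPY} of whether a $d$-regular digraph properly colored with $d$ colors always has a rainbow path of length $d-1$ is not settled by this method.

\begin{thebibliography}{99}
\bibitem{APS} N. Alon, A. Pokrovskiy and B. Sudakov, \textit{Random subgraphs of properly edge-coloured complete graphs and long rainbow cycles}, Israel J. Math. 222 (2017), 317--331.
\bibitem{AS} N. Alon and J. H. Spencer, \textit{The Probabilistic Method}, 4th ed., Wiley, 2016.
\bibitem{BBKMM} B. Bedert, M. Buci\'c, N. Kravitz, R. Montgomery and A. M\"uyesser, \textit{On Graham's rearrangement conjecture over $\mathbb F_2^n$}, arXiv:2508.18254.
\bibitem{BK} B. Bedert and N. Kravitz, \textit{Graham's rearrangement conjecture beyond the rectification barrier}, arXiv:2409.07403.
\bibitem{BPS} F. Benzing, A. Pokrovskiy and B. Sudakov, \textit{Long directed rainbow cycles and rainbow spanning trees}, arXiv:1711.03772.
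\bibitem{BSVW} J. Blikstad, O. Svensson, R. Vintan and D. Wajc, \textit{Online edge coloring is (nearly) as easy as offline}, STOC 2024, arXiv:2402.18339.
\bibitem{BMMP} C. Bowtell, R. Montgomery, A. M\"uyesser and A. Pokrovskiy, \textit{A proof of Andersen's rainbow path conjecture for large $n$}, arXiv:2608.06369.
\bibitem{BFMPY} M. Buci\'c, B. Frederickson, A. M\"uyesser, A. Pokrovskiy and L. Yepremyan, \textit{Towards Graham's rearrangement conjecture via rainbow paths}, arXiv:2503.01825.
\bibitem{ES} P. Erd\H os and J. L. Selfridge, \textit{On a combinatorial game}, J. Combin. Theory Ser. A 14 (1973), 298--301.
\bibitem{Go} B. Gordon, \textit{Sequences in groups with distinct partial products}, Pacific J. Math. 11 (1961), 1309--1313.
\bibitem{Gr} R. L. Graham, \textit{On sums of integers taken from a fixed sequence}, Proc. Washington State Univ. Conf. on Number Theory (1971), 22--40.
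\bibitem{KW} P. Kuang and Y. Wang, \textit{Graham's rearrangement conjecture in finite groups}, arXiv:2612.02209.
\bibitem{MR} M. Molloy and B. Reed, \textit{Graph Colouring and the Probabilistic Method}, Springer, 2002.
\bibitem{PS} H. T. Pham and L. Sauermann, \textit{On Graham's rearrangement conjecture}, arXiv:2602.15797.
\bibitem{Wi} C. Wilson, \textit{Rainbow paths in directed graphs}, arXiv:2609.06706.
\end{thebibliography}
\end{document}
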